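\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Fibrations without local monodromy]{Every projective variety is dominated by a fibration without local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective variety of any dimension $n\ge 2$. We prove that $X$ is dominated by an $n$-fold fibred over a complete curve in such a way that the monodromy around every singular fibre is trivial on rational cohomology. The fibration comes from a pencil which has ordinary cusps where a Lefschetz pencil has nodes.
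\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $X$ be an irreducible complex projective variety of dimension $n\ge 2$. By an {\it alteration} of $X$ we mean a surjective morphism $Y\to X$ from a smooth projective variety of the same dimension, and by a {\it fibration} a surjective morphism $Y\to C$ with connected fibres onto a smooth projective curve. A fibration is {\it without local monodromy} if a small loop around any point of $C$ acts trivially on the rational cohomology of the nearby smooth fibres. Equivalently, the variations of Hodge structure defined by the smooth fibres extend to the whole of $C$.

Every variety has fibred alterations, but little is known about how far their singular fibres can be avoided. A conjecture on the dominant classes of Bogomolov and Husem\"oller \cite{BH}, stated by Buonerba and Bogomolov in \cite[Conjecture 1]{BB}, predicts that some alteration is a tower of smooth families of curves. In particular it predicts a fibration without local monodromy. In this note we prove that prediction in every dimension. We do not prove the conjecture itself, as our fibrations do have singular fibres.

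The classical tool here is a Lefschetz pencil \cite{Katz}, whose singular members have nodes. When $n$ is odd the local monodromy has order at most two, and a base change removes it. Buonerba and Bogomolov combine these pencils with simultaneous resolution when $n=3$, and over finite fields they reduce the singular fibres to a single nodal one \cite[Theorem 1]{BB}. When $n$ is even, however, a node with non-zero vanishing cycle produces a transvection of infinite order, which survives every base change. We know of no earlier general result in this case.

We shall replace the nodes by {\it cusps}, that is, by critical points of the form $z_1^3+z_2^2+\cdots+z_n^2$. These are exactly the critical points of Milnor number two. Their one-dimensional counterpart is the theory of functions with odd ramification on a curve, studied by Serre \cite{Serre} and constructed on arbitrary curves by Artebani and Pirola \cite{AP}.

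Our main result is the following.

\begin{theo}\label{main}
Every complex projective variety of dimension $n\ge2$ has an alteration which carries a fibration without local monodromy.
\end{theo}

It will be deduced from a cuspidal version of Lefschetz's existence theorem.

\begin{theo}\label{pencil}
Let $X$ be a smooth connected projective variety of dimension $n\ge 2$ with even topological Euler characteristic. Let $L$ be the square of a very ample line bundle and $x_0$ a general section of $L$. For infinitely many $m$ there is a section $f$ of $L^m$ such that
\begin{enumerate}
\item[(a)] the scheme $\{f=x_0=0\}$ is smooth of codimension two;
\item[(b)] every critical point of $f/x_0^m$ on $\{x_0\ne0\}$ is a cusp.
\end{enumerate}
\end{theo}

The parity hypothesis always holds for odd $n$, and for even $n$ it holds after blowing up at most one point. For even $n$ the link of a cusp is a topological sphere \cite[\S\S 8, 9]{Milnor}, so that all the members of the pencil are topological manifolds.

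These pencils are far from generic. There are about $(L^n)m^n/2$ cusps, each imposing one condition, while $f$ depends on only about $(L^n)m^n/n!$ parameters. They exist because all the isolated critical points of a polynomial have even Milnor number as soon as one partial derivative is a square. In Section \ref{s2} we construct many such polynomials. Besides the quadratic period equations of \cite{AP}, we borrow from Brauer \cite{Brauer} the idea of choosing orthogonal vectors one at a time, and from Belyi \cite{Belyi} that of composing polynomials.

\section{Polynomials with a square derivative}\label{s2}

Let $K$ be a field of finite transcendence degree over $\C$ and let $g\in K[y]$ be squarefree of degree $d\ge1$. The space $M_K=K[y]/(gK[y]+K)$ has dimension $d-1$, and we define a symmetric bilinear map on $K[y]$ by
\[
\pair{V}{W}=\Big[\int_0^y VW\,dy\Big]\in M_K .
\]
If $\pair VW=0$ we call $V$ and $W$ {\it orthogonal}, and write $I(V,W)$ for the unique primitive of $VW$ which is divisible by $g$. A family is {\it isotropic} if any two of its members, equal or not, are orthogonal. We shall use the following result \cite{Lang,Nagata}.

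\medskip
{\bf Theorem (Tsen, Lang, Nagata).}
If $K$ has transcendence degree $r$ over $\C$, then any $h$ quadratic forms over $K$ in more than $2^rh$ variables have a non-trivial common zero.

\begin{lemm}\label{field}
Let $\cU$ be a finite subset of $K[y]$.
\begin{enumerate}
\item[(a)] If $V_1,\dots,V_r$ are linearly independent, then $Y\mapsto(\pair Y{V_l})_l$ maps $K[y]$ onto $M_K^r$.
\item[(b)] For every $r$ there is an isotropic family $V_1,\dots,V_r$ of multiples of $g$, orthogonal to $\cU$ and linearly independent modulo the span of $\cU$.
\item[(c)] For every $\mu\in M_K$ there is a polynomial $W$, prime to $g$ and orthogonal to $\cU$, with $\pair WW=\mu$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) We may extend scalars so that the roots $a_i$ of $g$ lie in $K$. The linear forms on $M_K$ are the maps $F\mapsto\sum c_iF(a_i)$ with $\sum c_i=0$. A linear form on $M_K^r$ vanishing on the image therefore gives polynomials $U_i=\sum_l c_{il}V_l$ such that $\sum U_i=0$ and $\sum_i\int_0^{a_i}YU_i\,dy=0$ for all $Y$. Apply this to the coefficients of the formal series $e^{sy}$ and integrate by parts. The terms at $0$ cancel, and we obtain in $K((s))$
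\[
\sum_i e^{a_is}\sum_{\nu\ge0}(-1)^\nu U_i^{(\nu)}(a_i)\,s^{-\nu-1}=0 .
\]
The series $e^{a_is}$ are linearly independent over $K(s)$. Hence all $U_i$, and so all $c_{il}$, vanish.

(b) Suppose $V_1,\dots,V_{r-1}$ chosen. The multiples of $g$ orthogonal to them and to $\cU$ form an infinite-dimensional space. Take in it a subspace of large dimension which meets the span of $\cU,V_1,\dots,V_{r-1}$ only in $0$, and solve there the $d-1$ quadratic equations $\pair VV=0$.

(c) We may assume that $\cU$ is linearly independent. Take $V_1,\dots,V_{d-1}$ as in (b) and a basis $e_l$ of $M_K$. Since $\pair{gY}V=\pair Y{gV}$, part (a) provides $W_0=1+gY$ orthogonal to $\cU$ with $\pair{W_0}{V_l}=e_l$. For $W=W_0+\sum s_lV_l$ we have $\pair WW=\pair{W_0}{W_0}+2\sum s_le_l$, and we solve for $s_l\in K$.
\end{proof}

We now pass to homogeneous polynomials. Let $A$ be a graded quotient of $\C[x_0,\dots,x_{j-1}]$ and give $y$ a degree $w\ge1$. An element of $A[y]$ will be called {\it monic} if its leading coefficient in $y$ is a non-zero complex number, and {\it special} if it equals $\int_0^yW^2dy$ with $W$ monic and homogeneous. Odd powers of $y$ are special. By the chain rule, so is a composite $u_2(u_1(y))$ of special polynomials, where the variable of $u_2$ has degree $\deg u_1$.

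In the next two lemmas $A$ is a domain of positive dimension, and $g$ is a homogeneous squarefree polynomial in $y$ over the fraction field of $A$, with roots integral over $A$. The image $M$ of $A[y]$ modulo $g$ and constants is then a finitely generated torsion-free graded $A$-module, in which the pairing takes its values. Dividing by powers of a non-zero element of degree one, we can apply Lemma \ref{field} over the field of fractions of degree zero. Clearing denominators then returns homogeneous elements of $A[y]$. We fix a finite set $\cU$ of homogeneous elements of $A[y]$.

\begin{lemm}\label{represent}
There are a finite set $\cT\subset A[y]$ of homogeneous elements orthogonal to $\cU$, and a non-zero homogeneous $\delta\in A$ of positive degree, with the following property. For all large $\kappa$, every element of $\delta M$ of degree $2\kappa+w$ equals $\pair TT$ for some $T$ of degree $\kappa$ in the $A$-span of $\cT$.
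\end{lemm}

\begin{proof}
Let $e_1,\dots,e_r$ be homogeneous generators of $M$. We use indices $\alpha=(l,a)$, where $1\le l\le r$ and $x^a$ is a monomial of degree $2j$ in $x_0,\dots,x_{j-1}$. By Lemma \ref{field}(b) and (a) there are homogeneous $V_\alpha,Y_\alpha$ orthogonal to $\cU$, and a non-zero homogeneous $\sigma\in A$ of positive degree, such that the $V_\alpha$ form an isotropic family and
\[
\pair{Y_\alpha}{V_\alpha}=\sigma e_l,\qquad \pair{Y_\alpha}{V_\beta}=0\quad(\beta\neq\alpha).
\]
Let $\cT$ consist of these polynomials and put $\delta=\sigma^2$.

Set $q=\lceil\kappa/(2j)\rceil$ and choose a monomial $r_\alpha$ of degree $\kappa-\deg(\sigma Y_\alpha)$ dividing $x^{qa}$. If $Y=\sum r_\alpha Y_\alpha$ and $T=\sigma Y+\sum s_\alpha V_\alpha$, then
\[
\pair TT=\delta\Big(\pair YY+2\sum_{l,a}r_{(l,a)}s_{(l,a)}e_l\Big).
\]
Given $\delta\mu$ of degree $2\kappa+w$, write $\mu-\pair YY=2\sum c_le_l$ with $c_l$ homogeneous of degree $2\kappa-O(1)$. For large $\kappa$ this degree exceeds $3jq$, and every monomial of degree at least $3jq$ is divisible by some $x^{qa}$. Hence $c_l=\sum_a r_{(l,a)}s_{(l,a)}$ for suitable homogeneous $s_{(l,a)}$.
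\end{proof}

\begin{lemm}\label{monic}
Let $u=\int_0^yW^2dy$ be special. For every large $s$ there is a monic homogeneous $\Theta$ of degree $\deg W+s\deg u$, orthogonal to $\cU$, such that $u$ divides $\int_0^y\Theta^2dy$.
\end{lemm}

\begin{proof}
The vectors $v_i=(\pair{Wu^i}U)_{U\in\cU}$ lie in a Noetherian module. For large $s$, therefore, $v_s$ is an $A$-linear combination of $v_0,\dots,v_{s-1}$. Taking homogeneous components, we find a monic polynomial $h$ of degree $s$ such that $\Theta=Wh(u)$ is homogeneous and orthogonal to $\cU$. Finally $\int_0^y\Theta^2dy=\int_0^uh(t)^2dt$.
\end{proof}

\begin{lemm}\label{kill}
Let $A$ be any graded quotient of $\C[x_0,\dots,x_{j-1}]$, let $B$ be a finite graded commutative $A$-algebra and let $b\in B$ be homogeneous of degree $w\geq 1$. Then $u(b)=0$ for some special $u\in A[y]$.
\end{lemm}

\begin{proof}
We argue by induction on $\dim A$. Special polynomials over a quotient of $A$ lift to special polynomials over $A$, by lifting $W$.

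It suffices to treat domains $B$. Indeed, if $\mathfrak p_1,\mathfrak p_2,\dots$ are the minimal primes of $B$, we choose successively $u_1,u_2,\dots$ with $u_1(b)\in\mathfrak p_1$, $u_2(u_1(b))\in\mathfrak p_2$, and so on. Since each $u_i$ vanishes at $0$, the final value lies in every $\mathfrak p_i$, and an odd power of it is zero.

We may thus assume that $A\subset B=A[b]$ are domains and that $b\neq0$, which forces $\dim A>0$. Let $g$ be $y$ times the minimal polynomial of $b$. The map $F\mapsto F(b)-F(0)$ identifies $M$ with $bB$. Take $\cT$ and $\delta$ from Lemma \ref{represent}. The induction hypothesis, applied to $B/\delta B$ over $A/\delta A$, gives a special $u$ with $u(b)\in\delta B$. Replacing $u$ by $u^3$, we have $u(b)\in\delta bB=\delta M$.

Lemma \ref{monic} now gives a monic $\Theta$ of large degree, orthogonal to $\cT$, with $\pair\Theta\Theta\in\delta M$. Choose $T$ in the span of $\cT$, of the same degree, with $\pair TT=-\pair\Theta\Theta$. The degree of $T$ in $y$ is bounded, so $\Theta+T$ is monic, and $\int_0^b(\Theta+T)^2dy=0$.
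\end{proof}

For the rest of this section $j\ge2$, $A=\C[x_0,\dots,x_{j-1}]$, $y=x_j$ and $w=1$. We take for $g$ a monic squarefree form, defining a hypersurface $D\subset\PP^j$. For a form $f$ we write $\partial_if=\partial f/\partial x_i$ and
\[
\Crit(f)=\{\partial_1f=\cdots=\partial_jf=0\}\subset\PP^j .
\]
In the chart $x_0=1$ this is the critical set of the polynomial $f$.

\begin{lemm}\label{rank}
There are an isotropic family of forms $\cV=\{V_1,\dots,V_r\}$, orthogonal to $1$, and a non-zero form $\Delta\in A$ such that
\begin{enumerate}
\item[(a)] $\Delta$ is divisible by $x_0$, by the discriminant of $g$ and by the resultant of $g$ and $V_1$;
\item[(b)] at each point of $\Omega=\{g\Delta\neq0\}$ some $V_a$ is non-zero, and the matrix $(I(V_a,V_b))$ has rank greater than $j$.
\end{enumerate}
The form $\Delta$ may be replaced by any non-zero homogeneous multiple.
\end{lemm}

\begin{proof}
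We work over $K=\C(\PP^{j-1})$. By Lemma \ref{field}(c) there is $V_1$ prime to $g$ and orthogonal to $1$ and to itself.

Suppose that part of the family has been built, and let $S\subset\overline K$ be a finite set containing no root of $g$. Let $h\in K[y]$ be squarefree, prime to $g$ and zero on $S$. Apply Lemma \ref{field}(c) to the pairing defined by $gh$, taking for $\cU$ the family together with $1$, and for $\mu$ the class of a polynomial congruent to $0$ modulo $g$ and to $1$ modulo $h$. We obtain a new member $W$ such that, at each point of $S$,
\[
W\neq0,\qquad I(W,W)=1,\qquad I(W,V_a)=0\ \text{ for the earlier }V_a .
\]
Thus the rank of the matrix goes up by one at each point of $S$.

If the rank is at least $\rho$ away from the roots of $g$, one application of this step makes it at least $\rho+1$ at one point, hence outside a finite set. A second application deals with that finite set. In this way we reach rank greater than $j$ away from the roots of $g$. A last application, to the roots of $V_1$, removes the common zeros. After clearing denominators, the set of points off $D$ at which the conditions in (b) fail does not dominate $\PP^{j-1}$, so it lies in some hypersurface $\{\Delta=0\}$.
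\end{proof}

\begin{lemm}\label{bertini}
Let $f_0$ be a form of degree $m=2k+1$, where $k>\deg(\Delta^2V_a)$ for all $a$. Assume that
\begin{enumerate}
\item[(a)] $\partial_jf_0=W_0^2$ with $W_0$ orthogonal to $\cV$;
\item[(b)] $\Crit(f_0)$ does not meet $\{\Delta=0\}$;
\item[(c)] the restriction of $f_0/x_0^m$ to $D\setminus\{\Delta=0\}$ has finitely many critical points.
\end{enumerate}
Let $E\subsetneq\PP^j$ be Zariski closed. Then there are forms $f\equiv f_0 \pmod g$, arbitrarily close to $f_0$, such that $\Crit(f)$ is a finite set of cusps contained in $\Omega\setminus E$.
\end{lemm}

\begin{proof}
Let $V=\Delta^2\sum r_aV_a$, where the forms $r_a\in A$ have the degrees which make $\deg V=k$. The tuples $r=(r_a)$ form a vector space $P$. Put
\[
W=W_0+V,\qquad f=f_0+2I(W_0,V)+I(V,V).
\]
Then $\partial_jf=W^2$, and $f-f_0$ is divisible by $g$ and by $\Delta^2$. We show that a general $r$ will do.

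By (b) there is no critical point on $\{\Delta=0\}$. A critical point on the rest of $D$ must belong to the finite set in (c). There $V_1\ne0$, so $W\neq0$ for general $r$. Hence $\Crit(f)\subset\Omega$.

Set $x_0=1$ and consider
\[
\Phi:P\times\Omega\to\C^j,\qquad (r,p)\mapsto(W,\partial_1f,\dots,\partial_{j-1}f)(p).
\]
By Lemma \ref{rank}(b), the equations $I(W,V_a)(p)=0$ for all $a$ define a subset of codimension greater than $j$, which does not dominate $P$. Outside it, the derivative of $\Phi$ with respect to $r$ is onto. Indeed, adding $\rho$ to $r_a$ changes $W$ by $\rho\Delta^2V_a$ and, to first order, $f$ by $2\rho\Delta^2I(W,V_a)$. If $I(W,V_a)(p)\ne0$, the affine functions $\rho$ vanishing at $p$ give all of $0\times\C^{j-1}$. Taking $\rho=1$ and an index with $V_a(p)\neq0$ gives a vector with non-zero first entry.

Away from that subset, $\Phi^{-1}(0)$ is therefore smooth over $\Omega$ and has dimension $\dim P$. Its part over $E$ has smaller dimension. By generic smoothness, for general $r$ the zeros of $\Phi(r,\cdot)$ are non-degenerate and lie outside $E$. At such a zero $W,\partial_1f,\dots,\partial_{j-1}f$ generate the maximal ideal, so the Jacobian ideal $(W^2,\partial_1f,\dots,\partial_{j-1}f)$ has colength two.
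\end{proof}

\section{Proof of Theorems \ref{main} and \ref{pencil}}\label{s3}

When $X$ is a smooth variety embedded by $L$, we regard forms as functions on the punctured affine cone over $X$ and take their differentials there. We call $p\in X$ a {\it critical point} of a form $f$ of degree $m$ if $df\wedge dx_0$ vanishes over $p$. On $\{x_0\neq0\}$ these are the critical points of $f/x_0^m$. If there are none on $\{x_0=0\}$, then condition (a) of Theorem \ref{pencil} holds.

\subsection{Proof of Theorem \ref{pencil}}
Embed $X$ by $L$, and let $N$ be the smooth irreducible variety of pairs $(p,H)$ where $H$ is a hyperplane tangent to $X$ at $p$. Since $L$ is the square of a very ample bundle, the dual variety $X^\vee$ is a hypersurface and $N\to X^\vee$ is birational. Moreover
\begin{equation}\label{class}
\deg X^\vee=\sum_{i=0}^n(i+1)\,c_{n-i}(\Omega_X^1)\cdot L^i\equiv\chi(X)\equiv0\pmod 2
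\end{equation}
(see \cite{Katz} and \cite[Chapters 1 and 2]{GKZ}).

\medskip
{\it Step 1. Polar varieties.}
Choose general sections $x_0,\dots,x_n$ of $L$. Each scheme $\{x_0=\dots=x_j=0\}$ is then smooth of codimension $j+1$, and empty for $j=n$. Consider the polar varieties \cite{Piene}
\[
\Pi_j=\{dx_0\wedge\dots\wedge dx_{j+1}=0\}\quad(0\le j<n),\qquad \Pi_n=X .
\]
They are non-empty, $\Pi_{j-1}\subset\Pi_j$, and each component of $\Pi_j$ has dimension at least $j$.

The sections $x_0,\dots,x_j$ have no common zero on $\Pi_j$. For $j<n$, at such a zero $dx_{j+1}$ would be a combination of $dx_0,\dots,dx_j$. Euler's relation would give $x_{j+1}=0$, contradicting the smoothness of the next linear section. Hence $\pi_j=(x_0:\dots:x_j)$ is a finite morphism $\Pi_j\to\PP^j$, and $\Pi_j$ has pure dimension $j$. Likewise
\[
D_j=\pi_j(\Pi_{j-1})\subset\PP^j
\]
is a hypersurface missing $(0:\dots:0:1)$. Its reduced equation $g_j$ is thus monic in $x_j$.

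Put $t_i=x_i/x_0$ and let $1\le j<n$. Near a point of $\Pi_j\setminus\Pi_{j-1}$ with $x_0\ne0$, complete $t=(t_1,\dots,t_j)$ to local coordinates $(t,z)$ and write $t_{j+1}=\psi(t,z)$. Then $\Pi_j=\{\psi_z=0\}$. Call the point {\it ordinary} if $\psi_{zz}$ is invertible there. By the Morse lemma with parameters we can then choose $z$ so that
\begin{equation}\label{fold}
t_{j+1}=a(t)+q(z),\qquad \Pi_j=\{z=0\},
\end{equation}
with $q$ a non-degenerate quadratic form. For $j=n$, we call ordinary all the points outside $\Pi_{n-1}\cup\{x_0=0\}$.

Ordinary points form a dense Zariski open subset of $\Pi_j$. Indeed, the scheme $\{\psi_z=0\}$ is isomorphic to an open subset of the preimage in $N$ of the linear system spanned by $x_0,\dots,x_{j+1}$. By Bertini's theorem it is smooth. The finite map $\pi_j$ is therefore generically \'etale on it, and this means that $\psi_{zz}$ is invertible.

By \eqref{fold}, $g_{j+1}$ lies in the ideal $(z)^2$ near each ordinary point of $\Pi_j$. By density,
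\begin{equation}\label{double}
g_{j+1}\ \text{ and }\ dg_{j+1}\ \text{ vanish along }\Pi_j .
\end{equation}

For $2\le j\le n$ apply Lemma \ref{rank} to $g_j$, obtaining $\cV_j$ and $\Delta_j\in\C[x_0,\dots,x_{j-1}]$. We take $\Delta_2$ to vanish at the finitely many non-ordinary points of $\Pi_1$. Let $E_j\subsetneq\PP^j$ be the image of the non-ordinary points of $\Pi_j$, together with $\{\Delta_{j+1}=0\}$ if $j<n$. It contains $D_j$.

For $j\geq3$, Lemma \ref{kill} gives a special polynomial $u_j$ in $y=x_j$ which is divisible by $g_j$. Its degree is odd. Let $m=2k+1$ be any sufficiently large odd common multiple of these degrees. We shall construct forms $f_j(x_0,\dots,x_j)$ of degree $m$, for $2\le j\le n$, such that
\begin{equation}\label{good}
\Crit(f_j)\ \text{ is a finite set of cusps disjoint from }E_j .
\end{equation}

\medskip
{\it Step 2. The form $f_2$.}
In this step we omit the index $2$ from $g_2,D_2,\cV_2,\Delta_2$, and we put $A=\C[x_0,x_1]$ and $y=x_2$.

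Let $R\subset N$ be the preimage of the net of hyperplanes $\lambda_0x_0+\lambda_1x_1+\lambda_2x_2=0$. By Bertini's theorems it is a smooth irreducible curve. It maps onto $\Pi_1$, isomorphically over the ordinary points. The map $R\to D$ is birational: for a general $(p,H)\in R$ the image of $p$ determines $H$, as the tangent line of $D$, and $H$ determines $p$.

The $\lambda_i$ are sections of a line bundle on $R$ of degree $\deg X^\vee$. By \eqref{class} we can write this bundle as $\theta^2$. For a form $F(x_0,x_1,x_2)$ of degree $m$ put
\[
\nabla F=\lambda_2\partial_1F-\lambda_1\partial_2F\in H^0\big(R,\theta(k)^{\otimes 2}\big).
\]
The critical points of $F$ on $X$ which lie on $\Pi_1$ are the images of the zeros of $\nabla F$. Since $\lambda_1dt_1+\lambda_2dt_2=0$ on $R$, we have there
\begin{equation}\label{der}
d(F/x_0^m)=x_0^{1-m}\,\nabla F\,\frac{dt_1}{\lambda_2}.
\end{equation}
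Besides \eqref{good}, we shall arrange that
\begin{equation}\label{odd}
\nabla f_2\ \text{ has only double zeros, all of them at ordinary points of }\Pi_1 .
\end{equation}

Take $\cT$ and $\delta$ from Lemma \ref{represent}, with $\cU=\cV\cup\{1\}$. As $\Delta$ vanishes at the singular points of $D$, some power $\Delta^s$ lies in the conductor of $R\to D$. Let $Z$ be the divisor of $\Delta^{s+4}\delta$ on $R$ and let $\Sigma$ be its support. It contains all the points over non-ordinary points of $\Pi_1$, in particular the zeros of $x_0$ and of $\lambda_2$. Put
\[
Z'=Z+\operatorname{div}(\lambda_2),\qquad R^0=R\setminus\{x_0=0\},\qquad \Sigma^0=\Sigma\cap R^0.
\]
None of these data depends on $k$.

By Lemma \ref{monic} with $u=y$, there is a monic form $\Theta$ of degree $k$ orthogonal to $\cV\cup\cT$. Adding a general element of $A$ of degree $k$ preserves these properties and makes $\Theta$ non-zero on $\Sigma$. Put
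\[
F=\int_0^y\Theta^2dy+Q_0(x_0,x_1),
\]
with $Q_0$ general of degree $m$, so that $\partial_1Q_0$ is a general binary form. The set $\{\Delta=\Theta=0\}$ is finite and misses $(0:0:1)$, so $\Crit(F)$ does not meet $\{\Delta=0\}$. Also $\nabla F$ has no zero on $\Sigma$: where $\lambda_2\ne0$ this follows from the choice of $Q_0$, and where $\lambda_2=0$ we have $\nabla F=-\lambda_1\Theta^2\neq0$.

Choose a square root of $\nabla F$ near each point of $\Sigma$. Let $\mathcal A$ be the affine space of sections $\eta$ of $\theta(k)$ which agree with these roots modulo $Z'$. It is non-empty because $k$ is large. For $\eta\in\mathcal A$ the differential
\[
\omega_\eta=x_0^{1-m}(\eta^2-\nabla F)\frac{dt_1}{\lambda_2}
\]
is regular on $R^0$. We claim that some $\eta\in\mathcal A$ has only simple zeros and satisfies
\begin{equation}\label{periods}
\int_\gamma\omega_\eta=0\qquad\text{for all }\gamma\in H_1(R^0,\Sigma^0;\C).
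\end{equation}

These are $h$ equations of degree two, with $h$ independent of $k$. Division by $x_0^k$ identifies the direction spaces $H^0(R,\theta(k)(-Z'))$ with an increasing sequence of subspaces exhausting $J=H^0(R^0,\theta(-Z'))$. In these terms the quadratic part of the equation for $\gamma$ is $\xi\mapsto\int_\gamma\xi^2dt_1/\lambda_2$.

For $\gamma\ne0$ this form is non-degenerate on $J$. Otherwise $\int_\gamma$ would kill all the regular differentials on $R^0$ which vanish on a certain effective divisor. But such differentials represent every class in $H^1(R^0,\Sigma^0;\C)$, since we may subtract the differential of a function which vanishes on $\Sigma^0$ and has suitable jets. Now the classes $[\gamma]$ for which the rank on the $k$-th subspace is less than $2h+4$ form closed subsets of a projective space. They decrease with $k$ and have empty intersection, so they are empty for large $k$.

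Next, suppose that $h$ quadratic equations on an affine space are such that every non-zero combination of their quadratic parts has rank at least $2h$. Then the solution set is non-empty of codimension $h$. Indeed, the union of the kernels of these combinations has codimension greater than $h$, so by the Jacobian criterion the quadratic parts define a cone of codimension exactly $h$. Hence the components of the projective variety defined by the homogenized equations have codimension $h$, and none of them lies at infinity.

This applies to $\mathcal A$. It also applies to the affine subspace, of codimension two, of sections with a multiple zero at a given point outside $\Sigma$. As the point moves in a curve, a general solution of \eqref{periods} has only simple zeros, and the claim follows. By construction none of these zeros lies on $\Sigma$.

By \eqref{periods}, $\omega_\eta$ has a rational primitive $G$ which is regular on $R^0$ and vanishes on $\Sigma^0$. At $p\in\Sigma^0$ the order of $G$ is at least the multiplicity $Z_p$. At a zero $p$ of $x_0$ of order $c$, the pole of $\omega_\eta$ has order at most $mc+1-Z_p$, so that of $G$ has order at most $mc-Z_p$. Thus $x_0^mG$ is a section of $\mathcal O_R(m)$ vanishing on $Z$. By the choice of $s$ it equals $\Delta^4\delta$ times a section on the plane curve $D$, and the latter is the restriction of a form $b$.

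Lemma \ref{represent} gives $T$ in the span of $\cT$ and $Q_1\in A$ with $\delta b\equiv\int_0^yT^2dy+Q_1\pmod g$. Put
\[
f_0=F+2\Delta^2I(\Theta,T)+\Delta^4\Big(\int_0^yT^2dy+Q_1\Big).
\]
Then $\partial_2f_0=(\Theta+\Delta^2T)^2$, and $\Theta+\Delta^2T$ is orthogonal to $\cV$. We have $f_0\equiv F\pmod{\Delta^2}$, so $\Crit(f_0)$ misses $\{\Delta=0\}$. On $R$ we have $f_0=F+x_0^mG$, so $\nabla f_0=\eta^2$ by \eqref{der}.

Lemma \ref{bertini} now yields $f_2\equiv f_0\pmod g$ satisfying \eqref{good}. By \eqref{der} again $\nabla f_2=\eta^2$, which proves \eqref{odd}.

\medskip
{\it Step 3. The forms $f_j$ for $j\ge3$.}
Suppose that $f_{j-1}$ has been constructed, and put $y=x_j$. By Lemma \ref{monic} applied to $u_j$, and by the choice of $m$, there is a monic form $\Theta$ of degree $k$, orthogonal to $\cV_j$, such that $g_j$ divides $\int_0^y\Theta^2dy$. For small $\varepsilon\neq0$ put
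\[
f_0=f_{j-1}+\varepsilon^2\int_0^y\Theta^2dy .
\]
A point of $\Crit(f_0)$ on $\{\Delta_j=0\}$ must lie in the compact set $\{\Delta_j=\Theta=0\}$, which misses $(0:\dots:0:1)$. By \eqref{good}, the derivatives $\partial_1f_{j-1},\dots,\partial_{j-1}f_{j-1}$ have no common zero on this set. For small $\varepsilon$ the same holds for $f_0$.

Moreover $f_0=f_{j-1}$ on $D_j\setminus\{\Delta_j=0\}$, which is \'etale over $\PP^{j-1}$. So hypothesis (c) of Lemma \ref{bertini} holds too. That lemma gives $f_j$ satisfying \eqref{good}, with $f_j-f_{j-1}$ divisible by $g_j$ and as small as we please.

\medskip
{\it Step 4. The critical points on $X$.}
Put $f=f_n$. By \eqref{double} we have $df=df_j$ along $\Pi_j$ for every $j\ge2$. The set $S_1$ of critical points of $f$ on $\Pi_1$ is therefore given by the zeros of $\nabla f_2$. For $j\ge2$ the differentials $dx_0,\dots,dx_j$ are independent on $\Pi_j\setminus\Pi_{j-1}$, so the critical points of $f$ there form the set $S_j=\pi_j^{-1}(\Crit f_j)$. By \eqref{good} and \eqref{odd}, each $S_j$ is a finite set of ordinary points of $\Pi_j$. None of them lies on $\{x_0=0\}$, and this proves (a).

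The points of $S_n$ are cusps, because $\pi_n$ is \'etale at them. Let $p\in S_j$ with $j<n$, set $x_0=1$ and use the coordinates \eqref{fold}. The function
\[
\varphi(t)=f_{j+1}(t,a(t))
\]
has a cusp at $p$. For $j\ge2$ this is because $\varphi=f_j$, and for $j=1$ it follows from \eqref{der} and \eqref{odd}. The point $\pi_{j+1}(p)$ lies on $D_{j+1}$, hence not in $\Crit(f_{j+1})$. As $d\varphi(p)=0$, the number $c=\partial_{j+1}f_{j+1}(\pi_{j+1}(p))$ must be non-zero. Thus $f_{j+1}-\varphi$ lies in $(z)^2$, and its Hessian in $z$ at $p$ is that of $cq$, which is non-degenerate.

By \eqref{double}, the later corrections $f_i-f_{i-1}$, $i\ge j+2$, also lie in $(z)^2$. In Step 3 we choose each of them so small that these Hessians remain non-degenerate at the finitely many points of $S_1,\dots,S_{i-2}$. The Morse lemma with parameters then brings $f$ to the form $\varphi(t)+\sum z_i^2$ near $p$. This is a cusp, and (b) is proved. \qed

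\subsection{Proof of Theorem \ref{main}}
After resolving singularities we may assume that $X$ is smooth. If $n$ is odd then $\chi(X)$ is even, by Poincar\'e duality. If $n$ is even, blowing up a point changes $\chi(X)$ by the odd number $n-1$. So we may apply Theorem \ref{pencil}. Consider the proper family of connected hypersurfaces
\[
X_c=\{f=c\,x_0^m\},\qquad c\in\C .
\]
Its total space is smooth, and the projection to $\C$ is a submersion except at the cusps of $f/x_0^m$.

Let $c$ be a critical value, $c'$ a nearby regular value and $\tau$ the local monodromy. There is a $\tau$-equivariant exact sequence
\[
H^i(X_c,\Q)\longrightarrow H^i(X_{c'},\Q)\longrightarrow\bigoplus_p\widetilde H^i(F_p,\Q),
\]
where the $F_p$ are the Milnor fibres of the cusps of $X_c$. On the first term $\tau$ is the identity. The last term is annihilated by $\tau^2-(-1)^n\tau+1$ \cite[Theorem 9.1]{Milnor}. The middle term is therefore annihilated by the product of this polynomial with $\tau-1$, and so $\tau^6=1$.

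To study $c=\infty$, let $v$ be the fibre coordinate on the total space of $L$ and consider the proper family
\[
\{v^m=f,\ x_0=sv\},\qquad s\in\C .
\]
For $s\neq0$ the fibre is $X_c$ with $c=s^{-m}$. For $s=0$ it is the cyclic cover of the smooth divisor $\{x_0=0\}$ branched along $\{f=x_0=0\}$, a smooth complete intersection by Theorem \ref{pencil}(a). The family is thus smooth near $s=0$, and the monodromy at infinity has order dividing $m$.

Choose a connected finite cover $C\to\PP^1$ whose ramification indices over the critical values and over $\infty$ are all divisible by $6m$. Pull back the family of smooth $X_c$, take its closure in $X\times C$, and let $Y$ be a projective resolution which is an isomorphism over the smooth locus. Then $Y\to X$ is an alteration and $Y\to C$ is a fibration without local monodromy. \qed

\end{document}
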